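\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{{\rm loc}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Mean oscillation and $\dot W^{1,p}(\R^d)$]{Mean oscillation and $\dot W^{1,p}(\R^d)$:\\ a single level and the $\Gamma$-limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank recently characterized $\dot W^{1,p}(\R^d)$, $1<p<\infty$, by a liminf condition, as $\kappa\to0$, on the set of balls where the mean oscillation exceeds $\kappa$. We remove the limit: at every fixed level $\kappa$, his functional is equivalent to the least Sobolev energy needed to approximate the function in $\BMO$ with an error of order $\kappa$. We also prove $\Gamma$-convergence for $1\leq p<\infty$ and determine the optimal constant for all sufficiently large $p$. For these $p$ the $\Gamma$-limit equals the pointwise limit, in contrast to the analogous functional built on pointwise differences.
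\end{abstract}

\maketitle

\section{Main results and discussion}

Let $d\geq1$ and $1\leq p<\infty$. For a real-valued $f\in L^1_\loc(\R^d)$, write $f_B=\fint_Bf\,dx$ for its mean over a ball $B$ and put
$$
m_f(a,r):=\fint_{B_r(a)}|f-f_{B_r(a)}|\,dx\,,\qquad \|f\|_\BMO:=\sup_{a,r}m_f(a,r)\,.
$$
This paper is about the functionals
$$
F_\kappa(f):=\kappa^p\,\nu_p(\{m_f>\kappa\})\,,\qquad d\nu_p(a,r)=\frac{da\,dr}{r^{p+1}}\,,\qquad\kappa>0\,.
$$
Let $I_p(f)$ denote $\|\nabla f\|_{L^p}^p$ if $p>1$ and $|Df|(\R^d)$ if $p=1$. It is understood to be $+\infty$ outside $\dot W^{1,p}(\R^d)$ and $\dot{BV}(\R^d)$, respectively. Subscripts on $\lesssim$ and $\simeq$ list the parameters on which the implied constants depend.

Frank \cite{Fr1} proved that for $1<p<\infty$ and $f\in L^1_\loc(\R^d)$
\begin{equation}\label{eq:sup}
\sup_{\kappa>0}F_\kappa(f)\simeq_{d,p}I_p(f)
\end{equation}
and that, when both sides are finite,
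\begin{equation}\label{eq:lim}
\lim_{\kappa\to0}F_\kappa(f)=c_{d,p}\,I_p(f)\,,\qquad c_{d,p}:=\frac{c_d^p}{p}\,,\quad c_d:=\fint_{B_1}|x_1|\,dx\,.
\end{equation}
In response to a question of Brezis, he then showed in \cite{Fr2} that for $1\leq p<\infty$
\begin{equation}\label{eq:frank}
I_p(f)\lesssim_{d,p}\liminf_{\kappa\to0}F_\kappa(f)\,.
\end{equation}
We improve \eqref{eq:frank} in two ways. First, we find what $F_\kappa(f)$ measures for one fixed $\kappa$. Second, we allow $f$ to vary with $\kappa$ and look for the best constant.

Both parts use the densities
$$
E_\kappa f(a):=\kappa^p\int_0^\infty\ind_{\{m_f(a,r)>\kappa\}}\frac{dr}{r^{p+1}}\,,\qquad
G_\kappa f(a):=\kappa\int_0^\infty\ind_{\{m_f(a,r)>\kappa\}}\frac{dr}{r^{2}}\,.
$$
With $\cT=\{t>0:m_f(a,\kappa/t)>\kappa\}$ they equal $\int_\cT t^{p-1}dt$ and $|\cT|$. Replacing $\cT$ by $(0,|\cT|)$ does not increase the integral, so
\begin{equation}\label{eq:bathtub}
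(G_\kappa f)^p\leq p\,E_\kappa f\qquad\text{and}\qquad\|G_\kappa f\|_{L^p}^p\leq p\,F_\kappa(f)\,.
\end{equation}

Our first result is pointwise and does not involve $p$.

\begin{theorem}\label{thm:dec}
Let $f\in L^1_\loc(\R^d)$ and $\kappa>0$, and assume that $G_\kappa f\in L^1_\loc(\R^d)$. Then there is a $g\in W^{1,1}_\loc(\R^d)$ such that
$$
\|f-g\|_\BMO\leq C_d\,\kappa\qquad\text{and}\qquad|\nabla g|\leq C_d\,G_\kappa f\quad\text{a.e.},
$$
where $C_d$ depends only on $d$. In particular, $\|\nabla g\|_{L^p}^p\leq p\,C_d^p\,F_\kappa(f)$ for all $1\leq p<\infty$.
\end{theorem}

For $p>1$ this can be reversed. To state the result, let
$$
m_f^*(s):=\inf\{\kappa>0:\nu_p(\{m_f>\kappa\})\leq s\}
$$
be the decreasing rearrangement of $m_f$ with respect to $\nu_p$.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $f\in L^1_\loc(\R^d)$. Then for every $\kappa>0$
\begin{equation}\label{eq:twosided}
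\inf_{\|f-g\|_\BMO\leq C_d\kappa}I_p(g)\ \lesssim_{d,p}\ F_\kappa(f)\ \lesssim_{d,p}\ \inf_{\|f-g\|_\BMO\leq\kappa/2}I_p(g)
\end{equation}
and
\begin{equation}\label{eq:mono}
\sup_{\lambda\geq\kappa}F_\lambda(f)\lesssim_{d,p}F_\kappa(f)\,.
\end{equation}
Moreover, the $K$-functional of the couple $(\BMO,\dot W^{1,p})$ satisfies, for every $t>0$,
\begin{equation}\label{eq:K}
\inf_{g\in\dot W^{1,p}}\big(\|f-g\|_\BMO+t\,\|\nabla g\|_{L^p}\big)\simeq_{d,p}m_f^*(t^{-p})\,.
\end{equation}
\end{corollary}

We turn to functions that vary with $\kappa$. We call a function \emph{periodic} if it is $L\Z^d$-periodic for some $L>0$, and we write $\langle\cdot\rangle$ for the mean over a period cell. Define
$$
\gamma_{d,p}:=\inf\big\{\langle E_1(x_1+u)\rangle:\ u\in L^\infty(\R^d)\ \text{periodic}\big\}\,.
$$

\begin{theorem}\label{thm:gamma}
Let $1\leq p<\infty$ and $f\in L^1_\loc(\R^d)$. Then $0<\gamma_{d,p}\leq c_{d,p}$, and the following hold.
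\begin{enumerate}
\item[(i)] If $\kappa_n\to0$ and $f_n\to f$ in $L^1_\loc(\R^d)$, then $\liminf_{n\to\infty}F_{\kappa_n}(f_n)\geq\gamma_{d,p}\,I_p(f)$.
\item[(ii)] Let $I_p(f)<\infty$. If $d=p=1$, assume also that $Df(\R)=0$. Then there are $f_\kappa$ such that $f_\kappa\to f$ in $L^1_\loc(\R^d)$ and $F_\kappa(f_\kappa)\to\gamma_{d,p}\,I_p(f)$ as $\kappa\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $d\geq1$ there is a $p_d<\infty$ such that $\gamma_{d,p}=c_{d,p}$ for all $p\geq p_d$. For these $p$, whenever $\kappa_n\to0$ and $f_n\to f$ in $L^1_\loc(\R^d)$,
$$
\liminf_{n\to\infty}\kappa_n^p\,\nu_p(\{m_{f_n}>\kappa_n\})\geq c_{d,p}\,I_p(f)\,,
$$
with equality for $f_n=f$.
\end{theorem}

\medskip

\emph{Remarks.} (a) Inequality \eqref{eq:frank} is the case $f_n=f$ of Theorem \ref{thm:gamma}(i). The almost monotonicity \eqref{eq:mono} explains why the liminf and the supremum are comparable. The key lemma of \cite{Fr2} also holds at a fixed level, but it is a one-sided bound on a mollification of $f$ at a given scale $h$, with an error $\kappa h^{-1}|K|^{1/p}$ on a set $K$. Theorem \ref{thm:dec} treats all scales at once and has no such error. From \cite{Fr2} we borrow the idea of starting with bounded functions, in order to discard a remainder at the finest scale, and truncating afterwards.

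(b) The bound \eqref{eq:mono} is false for $p=1$. Otherwise we could apply it to the family in Theorem \ref{thm:gamma}(ii) with $f=\ind_{B_1}$, and Fatou's lemma would give $\sup_\lambda F_\lambda(\ind_{B_1})<\infty$. This supremum is infinite; see \cite{Fr1,Fr2}.

(c) For the functionals of Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}, where $m_f$ is replaced by pointwise differences, liminf bounds are proved in \cite{BoNg,GoPi,LYYYZ,Pi}. Poincar\'e inequalities at a fixed level are due to Nguyen \cite{Ng1} and, more recently, to Picenni \cite{Pi} and Dai, Yang, Yuan and Zhao \cite{DYYZ}; see \cite{DHYYZ} for metric spaces. The counterpart of these inequalities for $m_f$ is the consequence \eqref{eq:poincare} of Theorem \ref{thm:dec}. We have not found \eqref{eq:twosided}, \eqref{eq:mono} or \eqref{eq:K} in the literature. Kruglyak \cite{Kr} treats the $K$-functional of $(L^q,W^{k,p})$ by Calder\'on--Zygmund decompositions. Our construction is closer to wavelet thresholding.

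(d) Nguyen \cite{Ng2} proved $\Gamma$-convergence for
$$
\kappa^p\iint_{|f(x)-f(y)|>\kappa}|x-y|^{-d-p}\,dx\,dy
$$
and found that the $\Gamma$-limit is strictly smaller than the pointwise limit. For $p>1$ their ratio is $(1-2^{1-p})/(p-1)$ by \cite{AGMP}. Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ} extended the $\Gamma$-convergence to the family of \cite{BSVY}, with an implicit constant. Our proof of Theorem \ref{thm:gamma} follows the scheme of \cite{Ng2,LYYYZ}, including the use of monotone profiles for $p=1$, together with the blow-up method of \cite{FoMu}. Picenni \cite{Pi} asks whether the gap between the two limits occurs for other members of that family. Theorem \ref{thm:sharp} concerns a different functional and shows that a threshold functional need not have a gap.

(e) We have not been able to decide whether $\gamma_{d,p}=c_{d,p}$ for \emph{all} $p\geq1$, and we do not estimate $p_d$. The argument for \eqref{eq:bathtub} and Jensen's inequality show that $(p\gamma_{d,p})^{1/p}$ is nondecreasing in $p$. The exponents with equality therefore form a half-line, and the case $p=1$ would settle the question.

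\medskip

Theorem \ref{thm:dec} and Corollary \ref{cor} are proved in Section \ref{sec:dec}, Theorem \ref{thm:gamma} in Section \ref{sec:gamma} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. In Section \ref{sec:median} we show that the identity $\gamma_{1,p}=c_{1,p}$ fails for every $p$ if the mean is replaced by the median.

\section{Proof of Theorem \ref{thm:dec}}\label{sec:dec}

\subsection{Preliminaries}

The function $m_f$ is continuous in $(a,r)$ and is a seminorm in $f$. Since $m_f(a,r)\leq2\fint_{B_r(a)}|f-c|\,dx$ for every constant $c$,
\begin{equation}\label{eq:doubling}
m_f(a,r)\leq2(R/r)^d\,m_f(x,R)\qquad\text{if}\ B_r(a)\subset B_R(x)\,.
\end{equation}
We also need the fact that the truncation $h=\max\{-N,\min\{f,N\}\}$ satisfies
\begin{equation}\label{eq:trunc}
m_h\leq m_f\,,
\end{equation}
without loss of a constant. To see this, fix a ball $B$ and let $A=\{h>h_B\}$. Both $f-h$ and $\ind_A$ are nondecreasing functions of $f$, so their covariance on $B$ is nonnegative. Hence
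$$
\fint_B|h-h_B|\,dx=2\fint_B(h-h_B)\ind_A\,dx\leq2\fint_B(f-f_B)\ind_A\,dx\leq\fint_B|f-f_B|\,dx\,.
$$

Choose a real radial $\psi\in C_c^\infty(B_1)$ with $\int\psi\,dx=0$ and $\int_0^\infty\hat\psi(t\xi)^2\,dt/t=1$ for $\xi\neq0$, and write $\psi_t=t^{-d}\psi(\cdot/t)$. The function
$$
\Phi(x):=\int_1^\infty\psi_t*\psi_t(x)\,\frac{dt}t=\int_0^1s^{d-1}\,\psi*\psi(sx)\,ds
$$
is smooth. It vanishes for $|x|\geq2$, because $\psi*\psi$ is radial with integral zero. Moreover, $\int\Phi\,dx=1$, and Calder\'on's formula takes the form
\begin{equation}\label{eq:calderon}
\int_\epsilon^s\psi_t*\psi_t\,\frac{dt}t=\Phi_\epsilon-\Phi_s\,.
\end{equation}
For $0<\epsilon<1$ and a measurable set $\Sigma\subset\R^d\times[\epsilon,1/\epsilon]$, define
$$
T_\Sigma f(x):=\iint_\Sigma\psi_t(x-y)\,(\psi_t*f)(y)\,\frac{dy\,dt}t\,.
$$

\subsection{The key lemma and its consequences}

The next lemma says that the balls with small oscillation contribute little in $\BMO$, however they are arranged.

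\begin{lemma}\label{lem:bmo}
Let $f\in L^1_\loc(\R^d)$ and $\lambda>0$, and assume that $m_f(y,5t)\leq\lambda$ for all $(y,t)\in\Sigma$. Then
$$
\|T_\Sigma f\|_\BMO\lesssim_d\lambda\qquad\text{and}\qquad\|\nabla T_{\Sigma\cap\{t\geq s\}}f\|_{L^\infty}\lesssim_d\lambda/s\quad\text{for all}\ s>0\,.
$$
\end{lemma}

We postpone its proof to the next subsection.

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Abbreviate $G=G_\kappa f$. In Steps 1 and 2 we assume that $f$ is bounded.

\medskip
\emph{Step 1.} Let $K=2\cdot3^d$ and, for $0<\epsilon<1$,
$$
\Sigma_\epsilon:=\{(y,t):\ \epsilon\leq t\leq1/\epsilon,\ m_f(y,5t)\leq K\kappa\}\,,\qquad g_\epsilon:=\Phi_\epsilon*f-T_{\Sigma_\epsilon}f\,.
$$
The function $g_\epsilon$ is smooth, and $\|\Phi_\epsilon*f-g_\epsilon\|_\BMO\lesssim_d\kappa$ by Lemma \ref{lem:bmo}.

Suppose that $|x-y|<t$ and $m_f(y,5t)>K\kappa$. By \eqref{eq:doubling}, $m_f(x,r)>\kappa$ for all $r\in[6t,12t]$, and therefore $G(x)\geq\kappa/(12t)$. Thus, with $\rho(x):=\kappa/(12G(x))\in[0,\infty]$,
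\begin{equation}\label{eq:good}
m_f(y,5t)\leq K\kappa\qquad\text{whenever}\ |x-y|<t<\rho(x)\,.
\end{equation}

\medskip
\emph{Step 2.} We estimate $\nabla g_\epsilon(x)$. First let $\rho(x)>\epsilon$, and take $\epsilon<s<\min\{\rho(x),1/\epsilon\}$. By \eqref{eq:good}, the set $\Sigma_\epsilon$ contains every $(y,t)$ with $\epsilon\leq t\leq s$ and $|x-y|<t$. So \eqref{eq:calderon} gives
$$
\nabla g_\epsilon(x)=(\nabla\Phi_s)*f(x)-\nabla T_{\Sigma_\epsilon\cap\{t\geq s\}}f(x)\,.
$$
The first term is $\lesssim_d s^{-1}m_f(x,5s)\lesssim_d\kappa/s$ by \eqref{eq:good}, and the second is $\lesssim_d\kappa/s$ by Lemma \ref{lem:bmo}. Letting $s$ increase to $\min\{\rho(x),1/\epsilon\}$, we find $|\nabla g_\epsilon(x)|\lesssim_dG(x)+\kappa\epsilon$.

If instead $\rho(x)\leq\epsilon$, we use the crude bound
$$
|\nabla g_\epsilon(x)|\lesssim_d\frac{\|f\|_\infty+\kappa}{\epsilon}\leq12\Big(1+\frac{\|f\|_\infty}\kappa\Big)G(x)\,.
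$$
Altogether,
$$
|\nabla g_\epsilon|\lesssim_dG+\kappa\epsilon+\kappa^{-1}\|f\|_\infty\,G\,\ind_{\{G\geq\kappa/(12\epsilon)\}}\,.
$$
The last two terms tend to zero in $L^1_\loc$ as $\epsilon\to0$.

\medskip
\emph{Step 3.} We use the following observation twice. Suppose that $f_n\to f$ in $L^1_\loc$, that $g_n\in W^{1,1}_\loc$, and that
$$
\|f_n-g_n\|_\BMO\leq C\kappa\,,\qquad|\nabla g_n|\leq CG+h_n\,,\qquad h_n\to0\ \text{in}\ L^1_\loc\,.
$$
After subtracting constants and passing to a subsequence, Rellich's theorem gives $g_n\to g$ in $L^1_\loc$. Then $\|f-g\|_\BMO\leq C\kappa$ and
$$
\Big|\int g\operatorname{div}\Psi\,dx\Big|\leq C\int G\,|\Psi|\,dx\qquad\text{for all}\ \Psi\in C_c^1(\R^d;\R^d)\,.
$$
Hence $g\in W^{1,1}_\loc$ and $|\nabla g|\leq CG$.

Applied to $\Phi_\epsilon*f$ and $g_\epsilon$, this proves the theorem for bounded $f$, with a constant independent of $\|f\|_\infty$. For general $f$ we apply it to the truncations $f_n$ of $f$, which satisfy $G_\kappa f_n\leq G$ by \eqref{eq:trunc}.
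\end{proof}

Combining the theorem with Poincar\'e's inequality for $g$, we obtain
\begin{equation}\label{eq:poincare}
m_f(a,r)\lesssim_d\kappa+r\fint_{B_r(a)}G_\kappa f\,dx\qquad\text{if}\ G_\kappa f\in L^1_\loc(\R^d)\,.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:dec} gives the first inequality in \eqref{eq:twosided}. Applied with any $\kappa$ such that $\nu_p(\{m_f>\kappa\})\leq t^{-p}$, it also gives $\lesssim$ in \eqref{eq:K}.

Conversely, if $b:=\|f-g\|_\BMO<\kappa$, then $\{m_f>\kappa\}\subset\{m_g>\kappa-b\}$. By \eqref{eq:sup},
$$
\nu_p(\{m_f>\kappa\})\lesssim_{d,p}(\kappa-b)^{-p}\,I_p(g)\,.
$$
This gives the second inequality in \eqref{eq:twosided} and $\gtrsim$ in \eqref{eq:K}.

Finally, $F_\lambda(f)\lesssim_{d,p}F_\kappa(f)$ follows from \eqref{eq:twosided} if $\lambda\geq2C_d\kappa$, and it is trivial if $\kappa\leq\lambda\leq2C_d\kappa$.
\end{proof}

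\subsection{Proof of the key lemma}

We use two classical results. The first is the Calder\'on--Zygmund theorem \cite[Chapter I]{St}: an integral operator with $L^2$ norm at most $1$ whose kernel satisfies $|\nabla_zk(x,z)|\leq C|x-z|^{-d-1}$ is of weak type $(1,1)$, with a constant depending only on $C$ and $d$. The second is the John--Str\"omberg theorem \cite{Str}: if for every cube $Q$ there is a constant $c_Q$ with $|\{x\in Q:|b(x)-c_Q|>\lambda\}|\leq|Q|/4$, then $\|b\|_\BMO\lesssim_d\lambda$.

\begin{proof}[Proof of Lemma \ref{lem:bmo}]
\emph{Step 1.} Since $\psi$ has integral zero, $|\psi_t*f(y)|\lesssim_d\lambda$ on $\Sigma$. The gradient bound follows by integrating $\lambda\|\nabla\psi_t\|_{L^1}\,dt/t$ over $t\geq s$.

For any measurable $\Sigma'\subset\Sigma$, the operator $T_{\Sigma'}$ has $L^2$ norm at most $1$ by the Cauchy--Schwarz inequality and Plancherel's theorem. Its kernel is $k(x,z)=\iint_{\Sigma'}\psi_t(x-y)\psi_t(y-z)\,dy\,dt/t$, and only $t>|x-z|/2$ contributes. So $|\nabla_zk(x,z)|\lesssim_d|x-z|^{-d-1}$, and $T_{\Sigma'}$ is of weak type $(1,1)$ uniformly in $\Sigma'$.

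\medskip
\emph{Step 2.} Let $Q$ be a cube of side length $\ell$. On $Q$ we have $T_\Sigma f=T_{\Sigma\cap\{t\geq\ell\}}f+T_{\Sigma'}f$, where
$$
\Sigma':=\{(y,t)\in\Sigma:\ t<\ell,\ B_t(y)\cap Q\neq\emptyset\}\,.
$$
By the gradient bound, the first term differs from a constant by $\lesssim_d\lambda$ on $Q$.

Vitali's lemma provides disjoint balls $B^i=B_{t_i}(y_i)$ with $(y_i,t_i)\in\Sigma'$ such that each $B_t(y)$ with $(y,t)\in\Sigma'$ lies in some $5B^i$. There are finitely many of them, and $\sum_i|B^i|\lesssim_d|Q|$. Partition $\Sigma'$ into measurable sets $\Sigma_i$ with $B_t(y)\subset5B^i$ for $(y,t)\in\Sigma_i$. Then
$$
b_i:=T_{\Sigma_i}f=T_{\Sigma_i}\big((f-f_{5B^i})\ind_{5B^i}\big)
$$
vanishes outside $5B^i$. Since $m_f(y_i,5t_i)\leq\lambda$, Step 1 gives $|\{|b_i|>\Lambda\lambda\}|\lesssim_d|B^i|/\Lambda$ for every $\Lambda>0$.

Outside the union of these sets we have $|T_{\Sigma'}f|\leq\Lambda\lambda\sum_i\ind_{5B^i}$. The last sum exceeds $\Lambda$ only on a set of measure $\lesssim_d|Q|/\Lambda$. Consequently,
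$$
|\{|T_{\Sigma'}f|>\Lambda^2\lambda\}|\lesssim_d|Q|/\Lambda\,.
$$
We choose $\Lambda$ large, depending only on $d$, and apply the John--Str\"omberg theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:gamma}}\label{sec:gamma}

Throughout this section $\gamma=\gamma_{d,p}$ and $Q_s=(-s,s)^d$, and $\cM$ is the Hardy--Littlewood maximal operator. If $\tilde f(x)=\lambda f(x_0+\rho Ox)+c$ with $\lambda,\rho>0$ and $O$ orthogonal, then
\begin{equation}\label{eq:scaling}
E_{\lambda\kappa}\tilde f(x)=(\lambda\rho)^p\,E_\kappa f(x_0+\rho Ox)\,.
\end{equation}
In particular, for all $\xi,\kappa>0$,
\begin{equation}\label{eq:cell}
\inf\big\{\langle E_\kappa(\xi x_1+u)\rangle:\ u\in L^\infty(\R^d)\ \text{periodic}\big\}=\gamma\,\xi^p\,.
\end{equation}

Taking $u=0$ shows that $\gamma\leq c_{d,p}$. If $f=x_1+u$ with $u$ bounded and periodic and $\langle E_1f\rangle<\infty$, then $m_f(0,r)\geq c_dr-2\|u\|_\infty$. Letting $r\to\infty$ in \eqref{eq:poincare} gives $\langle G_1f\rangle\gtrsim_d1$. Hence $\gamma>0$ by \eqref{eq:bathtub} and Jensen's inequality.

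\subsection{The lower bound}

Let $v\in L^1(Q_2)$ and let $\mu$ be a nonnegative Radon measure on $Q_2$. We call $(v,\mu)$ \emph{attainable} if there are $\kappa_n\to0$ and $f_n\in L^1_\loc(\R^d)$ such that $f_n\to v$ in $L^1(Q_2)$ and $E_{\kappa_n}f_n\,dx\to\mu$ vaguely on $Q_2$. Vague convergence of nonnegative Radon measures is metrizable, so limits of attainable pairs are attainable.

\begin{lemma}\label{lem:profile}
Let $(v,\mu)$ be attainable, where $v(x)=\theta(x_1)$ with $\theta$ bounded and nondecreasing, and let $0<s<2$. Assume either that $\theta$ is affine, or that $p=1$ and $\theta$ is continuous at $\pm s$. Then
$$
\mu(\overline{Q_s})\geq\gamma\,|Q_s|\,\xi^p\,,\qquad\xi:=\frac{\theta(s)-\theta(-s)}{2s}\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(i)]
We may assume that $F_{\kappa_n}(f_n)$ has a finite limit and that $E_{\kappa_n}f_n\,dx$ converges vaguely to a measure $\mu$ on $\R^d$. Then $\mu(\R^d)\leq\lim F_{\kappa_n}(f_n)$.

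Theorem \ref{thm:dec} provides $g_n$ with $\|\nabla g_n\|_{L^p}$ bounded and $\|f_n-g_n\|_\BMO\to0$. After adding constants, $g_n\to f$ in $L^1_\loc$, so $I_p(f)<\infty$. By \eqref{eq:scaling}, all pairs
\begin{equation}\label{eq:blowup}
\Big(\lambda f(x_0+\rho O\,\cdot)+c\,,\ \lambda^p\rho^{p-d}\mu(x_0+\rho O\,\cdot)\Big)
\end{equation}
are attainable.

\medskip
\emph{The case $p>1$.} Let $h$ be the density of the absolutely continuous part of $\mu$. Take $\lambda=1/\rho$ and $c=-f(x_0)/\rho$, and let $O$ map the first coordinate axis to the direction of $\nabla f(x_0)$. For a.e.\ $x_0$ the pair \eqref{eq:blowup} converges to $(|\nabla f(x_0)|x_1,\,h(x_0)\,dx)$ as $\rho\to0$. Lemma \ref{lem:profile} gives $h\geq\gamma|\nabla f|^p$ a.e., and the claim follows.

\medskip
\emph{The case $p=1$.} Let $h$ be the density of the absolutely continuous part of $\mu$ with respect to $|Df|$. It suffices to show that $h\geq\gamma$ holds $|Df|$-a.e. By Besicovitch's differentiation theorem (see, e.g., \cite[Chapter 2]{AFP}), for $|Df|$-a.e.\ $x_0$ there is a unit vector $e$ such that, as $\rho\to0$,
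\begin{equation}\label{eq:lebesgue}
\big|Df-e|Df|\big|(B_\rho(x_0))+\big|\mu-h(x_0)|Df|\big|(B_\rho(x_0))=o\big(|Df|(B_\rho(x_0))\big)\,,
\end{equation}
and $\liminf_{\rho\to0}\rho^{-d}|Df|(B_\rho(x_0))>0$. We may assume that $x_0=0$ and $e=(1,0,\ldots,0)$. The lower density bound implies that there are $\rho_j\to0$ and $C<\infty$ with $|Df|(B_{2\sqrt d\rho_j})\leq C|Df|(B_{\rho_j})$.

Consider \eqref{eq:blowup} with $O=\mathrm{Id}$, $\rho=\rho_j$ and $\lambda=\rho_j^{d-1}/|Df|(B_{\rho_j})$, and choose $c$ so that the first component $v_j$ has mean zero on $Q_2$. Then $|Dv_j|(B_1)=1$ and $|Dv_j|(Q_2)\leq C$. Along a subsequence, $v_j\to v$ in $L^1(Q_2)$ and $|Dv_j|\to\sigma$ vaguely on $Q_2$, where $\sigma$ is finite and $\sigma(\overline{B_1})\geq1$.

By \eqref{eq:lebesgue}, $Dv=e\sigma$ and the pair $(v,h(0)\sigma)$ is attainable. Thus $v(x)=\theta(x_1)$ with $\theta$ bounded and nondecreasing. Choose $s\in(1,2)$ such that $\theta$ is continuous at $\pm s$. Then $|Q_s|\xi=\sigma(\overline{Q_s})\geq1$, and Lemma \ref{lem:profile} gives $h(0)\geq\gamma$.
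\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
We may assume that $\xi>0$. Let $0<\eta<\min\{s/4,(2-s)/3\}$ and let $f_n,\kappa_n$ be as in the definition of attainability. By \eqref{eq:trunc}, we may truncate the $f_n$ at height $\sup|\theta|$ and retain
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\int_{Q_{s+\eta}}E_{\kappa_n}f_n\,dx\leq\mu(\overline{Q_{s+\eta}})\,.
\end{equation}
Then $w_n:=|f_n-v|\ind_{Q_2}$ tends to zero in $L^{2p}(\R^d)$, and so does $\cM w_n$.

\medskip
\emph{Step 1.} We build a competitor for \eqref{eq:cell}. Let $\chi(x)=\prod_i\zeta(x_i)$, where $\zeta(t)$ equals $1$ for $|t|\leq s-\eta$, vanishes for $|t|\geq s+\eta$, and is affine in between. For $k\in\Z^d$ put
$$
\chi_k:=\chi(\cdot-2sk)\,,\qquad f_{n,k}:=f_n(\cdot-2sk)+2s\xi k_1\,,\qquad\tilde f_n:=\sum_k\chi_kf_{n,k}\,.
$$
Then $\sum_k\chi_k=1$, and $\tilde f_n-\xi x_1$ is bounded and $2s\Z^d$-periodic. For $a\in Q_s$ and $r<\eta$ we have
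$$
m_{\tilde f_n}(a,r)\leq\sum_k\chi_k(a)\,m_{f_{n,k}}(a,r)+rH_n(a)\,,
$$
where
$$
H_n(a):=\sup_{r<\eta}\frac2r\fint_{B_r(a)}\Big|\sum_k(\chi_k(x)-\chi_k(a))(f_{n,k}(x)-v(x))\Big|\,dx\,.
$$
Let $\epsilon>0$. If $m_{\tilde f_n}(a,r)>(1+\epsilon)\kappa_n$, then either $r\geq\eta$, or $rH_n(a)>\epsilon\kappa_n$, or $m_{f_{n,k}}(a,r)>\kappa_n$ for some $k$ with $\chi_k(a)>0$. We integrate over $r>0$ and $a\in Q_s$. Using \eqref{eq:cell} and the fact that the translates of $Q_s$ tile $\R^d$, we get
\begin{equation}\label{eq:glue}
\frac{\gamma\,|Q_s|\,\xi^p}{(1+\epsilon)^p}\leq|Q_s|\frac{\kappa_n^p}{\eta^p}+\epsilon^{-p}\int_{Q_s}H_n^p\,da+\int_{Q_{s+\eta}}E_{\kappa_n}f_n\,da\,.
\end{equation}

\medskip
\emph{Step 2.} We estimate $H_n$. It vanishes on $Q_{s-2\eta}$. In general, only those $k\in\{-1,0,1\}^d$ contribute for which $B_r(a)$ meets $\{\chi_k>0\}$. For such $k$ we have $B_r(a)-2sk\subset Q_{s+3\eta}$, and therefore, on $B_r(a)$,
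$$
|f_{n,k}-v|\leq w_n(\cdot-2sk)+\omega(\eta)\,,\qquad\omega(\eta):=\sup_{|t|\leq3\eta}|\theta(s+t)-\theta(-s+t)-2s\xi|\,.
$$
It follows that $H_n(a)\lesssim_d\eta^{-1}\big(\omega(\eta)+\sum_{k\in\{-1,0,1\}^d}\cM w_n(a-2sk)\big)$, and so
$$
\limsup_{n\to\infty}\int_{Q_s}H_n^p\,da\lesssim_{d,p}\eta^{1-p}\omega(\eta)^p\,.
$$
The right side is zero if $\theta$ is affine. In the other case it tends to zero with $\eta$. In \eqref{eq:glue} we now let $n\to\infty$, using \eqref{eq:usc}, then $\eta\to0$, and finally $\epsilon\to0$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(ii)]
By (i), only the upper bound needs proof. If $(d,p)\neq(1,1)$, gradients of $C_c^\infty$ functions are $L^p$-dense among gradients of $\dot W^{1,p}$ functions \cite{HaKa}. If $d=p=1$, they are dense among $L^1$ functions with integral zero. For $p=1$ we mollify $f$ first, which does not increase $I_1$. Thus, up to additive constants, $f$ is an $L^1_\loc$ limit of continuous, compactly supported, piecewise affine functions whose energies $I_p$ converge to $I_p(f)$. By a diagonal argument we may assume that $f$ is such a function.

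Let $S_i$ be the finitely many open simplices on which $f$ has a nonzero gradient $\xi_i$, and let $L$ be the Lipschitz constant of $f$. Fix $\epsilon>0$ and a bounded periodic $u$ with $\langle E_1(x_1+u)\rangle\leq\gamma+\epsilon$. Choose orthogonal $O_i$ with $|\xi_i|(O_ix)_1=\xi_i\cdot x$, and set
$$
u_{i,\kappa}(x):=\kappa\,u(|\xi_i|O_ix/\kappa)\,,\qquad f_{i,\kappa}(x):=\xi_i\cdot x+u_{i,\kappa}(x)\,.
$$
By \eqref{eq:scaling} and periodicity,
$$
\lim_{\kappa\to0}\int_{S_i}E_\kappa f_{i,\kappa}\,da\leq(\gamma+\epsilon)|\xi_i|^p|S_i|\,.
$$
Choose $\chi_i\in C_c^\infty(S_i)$ with $0\leq\chi_i\leq1$ and $\sum_i|S_i\setminus\{\chi_i=1\}|\leq\epsilon$, and define
$$
f_\kappa:=f+\sum_i\chi_iu_{i,\kappa}\,.
$$
Then $f_\kappa\to f$ uniformly. Take $r_0>0$ so small that $r_0<\operatorname{dist}(\supp\chi_i,\partial S_i)$ for all $i$, that $2r_0\|u\|_\infty\sum_i\|\nabla\chi_i\|_\infty\leq\epsilon$, and that the set $N$ of points within distance $r_0$ of $\bigcup_iS_i$ at which no $\chi_i$ equals $1$ has measure at most $2\epsilon$.

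For $r<r_0$, freezing the cutoffs at the center of the ball gives
$$
m_{f_\kappa}(a,r)\leq\sum_i\chi_i(a)\,m_{f_{i,\kappa}}(a,r)+\Big(1-\sum_i\chi_i(a)\Big)m_f(a,r)+\epsilon\kappa\,.
$$
The middle term vanishes for $a\notin N$, and $m_f(a,r)\leq2Lr$. So the radii $r<r_0$ contribute at most
$$
(1+\epsilon)^p\Big(\sum_i\int_{S_i}E_\kappa f_{i,\kappa}\,da+2\epsilon(2L)^p\Big)
$$
to $F_{(1+\epsilon)\kappa}(f_\kappa)$.

For $\kappa\leq1$ the $f_\kappa$ are uniformly bounded and supported in a fixed compact set. Hence for $r\geq r_0$ we have $m_{f_\kappa}(a,r)\leq Cr^{-d}$, and $m_{f_\kappa}(\cdot,r)$ vanishes outside a set of measure $Cr^d$, with $C$ independent of $\kappa$. These radii therefore contribute at most a constant times
$$
\kappa^p\int_{r_0}^{(C/\kappa)^{1/d}}r^{d-p-1}\,dr=O\big(\kappa^{p-1+1/(2d)}\big)=o(1)\,.
$$
Thus $\limsup_{\kappa\to0}F_{(1+\epsilon)\kappa}(f_\kappa)\leq(1+\epsilon)^p\big((\gamma+\epsilon)I_p(f)+2\epsilon(2L)^p\big)$. A diagonal argument as $\epsilon\to0$ finishes the proof.
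\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Two estimates and their consequence}

All implied constants in this section depend only on $d$. In particular, they do not depend on $p$ or on the period. We fix $f=x_1+u$ with $u$ bounded and periodic, and we put
$$
c:=c_d\,,\qquad M(a,r):=m_f(a,r)/c\,.
$$
For $u=0$ we have $M(a,r)=r$. We will show that a nonconstant $u$ incurs a cost at the radius $r=1$, and that for large $p$ this cost cannot be recovered by moving the threshold radius.

Let $W(s)=s^2$ for $|s|\leq1$ and $W(s)=2|s|-1$ for $|s|\geq1$, and write $[h]:=\langle W(h)\rangle$ for periodic $h$. The function $W$ is even and convex, $W(s)\leq2\min\{s^2,|s|\}$, and $W(\lambda s)\leq\max\{\lambda,\lambda^2\}W(s)$ for $\lambda\geq0$. By Jensen's inequality,
\begin{equation}\label{eq:W}
[h_1+\dots+h_n]\leq n\sum_{j=1}^n[h_j]\,,\qquad[k*h]\leq\max\{\|k\|,\|k\|^2\}\,[h]\,,
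\end{equation}
where $k$ is a finite signed measure with total variation $\|k\|$. We measure how far $u$ is from being constant by
$$
\cD:=\sup_{|y|\leq1}\,[u(\cdot+y)-u]<\infty\,.
$$
Finally, let $\Theta(s):=s+W(s)/2$. This function is nondecreasing and $2$-Lipschitz on $\R$.

\begin{lemma}\label{lem:stab}
The function $w:=M(\cdot,1)-1$ satisfies $\cD\lesssim\langle\Theta(w)\rangle$.
\end{lemma}

\begin{lemma}\label{lem:radius}
Let $0<\delta\leq1/4$.
\begin{enumerate}
\item[(i)] If $R$ is measurable, has the same periods as $u$ and satisfies $|R-1|\leq2\delta$, then
$$
\Big\langle\Big|\frac{M(\cdot,R(\cdot))}{R}-M(\cdot,1)\Big|\Big\rangle\lesssim\langle|R-1|^2\rangle^{1/2}\,\cD^{1/2}+\delta\cD\,.
$$
\item[(ii)] The set $Z:=\{a:\ M(a,r)\leq1\ \text{for some}\ r\geq(1-\delta)^{-1}\}$ satisfies $\langle\ind_Z\rangle\lesssim\delta^{-2}\cD$.
\end{enumerate}
\end{lemma}

Granting these lemmas for the moment, we deduce the theorem.

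\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let
$$
\cT_a:=\{t>0:M(a,1/t)>1\}\,,\qquad P(a):=p\int_{\cT_a}t^{p-1}\,dt\,.
$$
Then $E_cf=c_{d,p}P$ and $G_cf(a)=c|\cT_a|$. By \eqref{eq:cell}, Theorem \ref{thm:gamma} and \eqref{eq:lim}, it suffices to prove $\langle P\rangle\geq1$ for all $p$ above a threshold depending only on $d$. We may assume that $\langle P\rangle<\infty$, so that \eqref{eq:poincare} applies with $\kappa=c$.

\medskip
\emph{Step 1.} For $\delta\in(0,1/4]$, to be chosen below, put
$$
\sigma(a):=\min\big\{\delta\,,\ \inf\{t\geq1-\delta:t\notin\cT_a\}-1\big\}\,,\qquad J(a):=|\cT_a\cap(2,\infty)|\,.
$$
The function $\sigma$ is lower semicontinuous and $|\sigma|\leq\delta$. With $R:=1/(1+\sigma)$ we have $|R-1|\leq2|\sigma|$. Let $\mathrm{err}(a):=|M(a,R(a))/R(a)-M(a,1)|$.

If $\sigma(a)<\delta$, then $M(a,R(a))\leq1$, because $\cT_a$ is open. So $w\leq\sigma+\mathrm{err}$ at $a$, and
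$$
\Theta(w)\leq\sigma+\tfrac12\sigma^2+2\,\mathrm{err}\,.
$$
If $\sigma(a)=\delta$, we use \eqref{eq:poincare} and $G_cf\leq c(2+J)$ instead:
$$
\Theta(w(a))\leq2M(a,1)\lesssim1+\fint_{B_1(a)}J\,dx\,.
$$
Lemmas \ref{lem:stab} and \ref{lem:radius}(i) now give constants $C_1,C_2\geq1$, independent of $\delta$, such that
$$
\frac{\cD}{C_1}\leq\langle\sigma\rangle+\tfrac12\langle\sigma^2\rangle+C_2\Big(\langle\sigma^2\rangle^{1/2}\cD^{1/2}+\delta\cD+\langle\ind_{\{\sigma=\delta\}}\rangle+\langle J\rangle\Big)\,.
$$
Let $A:=\frac12+C_2+C_1C_2^2$ and fix $\delta:=1/(4A)$. Then $C_2\delta\leq1/(4C_1)$ and $C_2\langle\sigma^2\rangle^{1/2}\cD^{1/2}\leq\cD/(4C_1)+C_1C_2^2\langle\sigma^2\rangle$. Therefore
\begin{equation}\label{eq:step1}
\frac{\cD}{2C_1}\leq\big\langle\sigma+A\sigma^2+A\ind_{\{\sigma=\delta\}}+AJ\big\rangle\,.
\end{equation}

\medskip
\emph{Step 2.} The set $\cT_a$ contains $[1-\delta,1+\sigma(a))$, and for $a\notin Z$ it also contains $(0,1-\delta]$. Hence
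\begin{equation}\label{eq:step2}
P\geq(1+\sigma)^p-(1-\delta)^p\,\ind_Z+p\,2^{p-1}J\,.
\end{equation}
We claim that if $p-1\geq2A(1+\delta^{-2})$ and $(1-\delta)^{p-1}\leq1/2$, then
\begin{equation}\label{eq:convex}
\frac{(1+s)^p-1}p\geq s+As^2+A\ind_{\{s=\delta\}}\qquad\text{for}\ |s|\leq\delta\,.
\end{equation}
For $s\geq0$ the left side is at least $s+(p-1)s^2/2$, which suffices. For $s<0$ it equals $-\int_0^{|s|}(1-t)^{p-1}dt$. The inequality $(1-t)^{p-1}\leq1-2At$ holds at $t=0$ and at $t=\delta$, and hence on $[0,\delta]$ by convexity. Integrating it proves \eqref{eq:convex}.

Since $A$ and $\delta$ depend only on $d$, there is a $p_d$ such that for $p\geq p_d$ both \eqref{eq:convex} and $2^{p-1}\geq A$ hold. By Lemma \ref{lem:radius}(ii) we can also arrange that $(1-\delta)^p\langle\ind_Z\rangle\leq\cD/(2C_1)$. Inserting these bounds and \eqref{eq:step1} into \eqref{eq:step2}, we conclude that
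$$
\langle P\rangle\geq1+\frac{p-1}{2C_1}\,\cD\geq1\,.\qedhere
$$
\end{proof}

\subsection{Proof of the two estimates}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $X:=\langle\Theta(w)\rangle$, $\beta:=\ind_{B_1}/|B_1|$ and $v:=\beta*u$. We write $z=(z_1,z')$ and $\tau_{z'}h:=h(\cdot-(0,z'))$. When $d=1$ there is no variable $z'$, and $\tau_{z'}$ is the identity.

\medskip
\emph{Step 1.} We split the oscillation into a linear part and a nonnegative remainder. Let $s_-=\max\{-s,0\}$. Since $f_{B_1(a)}=a_1+v(a)$ and $|s|=s\sgn z_1+2(s\sgn z_1)_-$, we have $c\,w=\ell+\Delta$ with
\begin{align*}
\ell(a)&:=\fint_{B_1}u(a+z)\sgn z_1\,dz\,,\\
\Delta(a)&:=2\fint_{B_1}\big((z_1+u(a+z)-v(a))\sgn z_1\big)_-\,dz\,.
\end{align*}
As $\langle\ell\rangle=0$, we get $c\langle w\rangle=\langle\Delta\rangle\geq0$. So both terms in $X=\langle w\rangle+[w]/2$ are nonnegative. Using also $[\Delta]\leq2\langle\Delta\rangle$ and \eqref{eq:W}, we obtain
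\begin{equation}\label{eq:X}
\langle\Delta\rangle+[\ell]\lesssim X\,.
\end{equation}

\medskip
\emph{Step 2.} We show that $\Delta$ controls the high frequencies of $u$. Put
$$
N(z'):=[u-\tau_{z'}v]\,,\qquad Y:=\fint_{|z'|<1/2}N(z')\,dz'\,.
$$
We claim that for all $0<\theta\leq1/4$
\begin{equation}\label{eq:Y}
Y\lesssim\theta^{-1}X+\theta\,\cD\,.
\end{equation}
The function $v$ is Lipschitz and $\partial_1v=(\partial_1\beta)*u$, where $\partial_1\beta$ is a finite measure on $\overline{B_1}$ with integral zero. So $[\partial_1v]\lesssim\cD$, and $k:=(|\partial_1v|-1)_+$ satisfies $\langle k\rangle\lesssim\cD$. Substituting $x=a+z$ gives
\begin{equation}\label{eq:Delta}
\langle\Delta\rangle=2\Big\langle\fint_{B_1}\big((z_1+u(x)-v(x-z))\sgn z_1\big)_-\,dz\Big\rangle\,,
\end{equation}
where the mean is taken in $x$.

Fix $x$ and $|z'|<1/2$, and let $y:=u(x)-\tau_{z'}v(x)$ and $s:=\theta\min\{|y|,1\}$. If $|z_1|<s$ and $z_1y<0$, then, for a.e.\ $x$, the integrand in \eqref{eq:Delta} is at least
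$$
|y|-|z_1|-|v(x-z)-\tau_{z'}v(x)|\geq|y|-2s-\int_{-\theta}^\theta k(x-(t,z'))\,dt\,.
$$
Here $|y|-2s\geq|y|/2$, and $s|y|\geq\theta W(y)/2$. These $z_1$ form an interval of length $s\leq\theta$, so the integral over them is at least
$$
\frac\theta4\,W(y)-\theta\int_{-\theta}^\theta k(x-(t,z'))\,dt\,.
$$
Averaging over $x$ and $z'$ gives $\theta Y\lesssim\langle\Delta\rangle+\theta^2\cD$. With \eqref{eq:X} this proves \eqref{eq:Y}.

\medskip
\emph{Step 3.} By \eqref{eq:W} and translation invariance,
\begin{align*}
[u-\tau_{h'}u]&\leq2N(z'+h')+2N(z')\,,\\
[u-v]&\leq3\big(N(z')+N(z'+h')+N(h')\big)\,.
\end{align*}
We average the first inequality over $|z'|<1/4$ for fixed $|h'|\leq1/4$, and then split a longer shift into four equal ones. We average the second inequality over $|z'|,|h'|<1/4$. The result is
\begin{equation}\label{eq:transverse}
\sup_{|h'|\leq1}[u-\tau_{h'}u]+[u-v]\lesssim Y\,.
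\end{equation}
For $n\geq2$ let $\beta^{*n}$ be the $n$-fold convolution of $\beta$, and let $U:=\beta^{*n}*u$. Since $u-U=\sum_{j=0}^{n-1}\beta^{*j}*(u-v)$, we deduce that $[u-U]\lesssim n^2Y$.

\medskip
\emph{Step 4.} The low frequencies in the direction $x_1$ are controlled by $\ell$. Define
$$
\phi(z):=(c|B_1|)^{-1}\big(\sqrt{1-|z'|^2}-|z_1|\big)\,\ind_{B_1}(z)\,.
$$
Then $\phi\geq0$ and $\partial_1\phi=-c^{-1}\beta\sgn z_1$. It follows that $\int\phi\,dz=1$ and $\ell=c\,\partial_1(\phi*u)$. Therefore
$$
\partial_1U=c^{-1}\beta^{*n}*\ell+(\partial_1\beta^{*n})*(u-\phi*u)\,,\qquad[u-\phi*u]\leq\cD\,.
$$

Let $\epsilon_n:=\|\partial_1\beta^{*n}\|_{L^1}$, and let $b$ be the marginal density of $\beta$ in the variable $z_1$. For fixed $z'$, the function $\beta^{*n}$ is even in $z_1$ and nonincreasing in $|z_1|$, since this property is preserved by convolution. Hence
$$
\epsilon_n=2\,b^{*n}(0)=\frac1\pi\int_\R\Big(\int_\R b(t)e^{-it\xi}\,dt\Big)^nd\xi\,.
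$$
The inner integral is square integrable in $\xi$ and has modulus less than $1$ for $\xi\neq0$. So $\epsilon_n\to0$ by dominated convergence. Once $\epsilon_n\leq1$, \eqref{eq:W} and \eqref{eq:X} give $[\partial_1U]\lesssim X+\epsilon_n\cD$.

For $|t|\leq1$ we have $[u(\cdot+(t,0))-u]\lesssim[u-U]+[\partial_1U]$. Combining this with Step 3 and \eqref{eq:Y}, we arrive at
$$
\cD\lesssim n^2Y+X+\epsilon_n\cD\lesssim n^2\theta^{-1}X+(n^2\theta+\epsilon_n)\,\cD\,.
$$
We choose first $n$ large and then $\theta$ small, both depending only on $d$, and absorb the last term.
\end{proof}

In the next proof we use the maximal inequalities for periodic functions, with integrals replaced by means. They follow from the usual ones by restricting to bounded radii, applying the inequality on a large cube, and letting first the cube and then the bound on the radii grow.

\begin{proof}[Proof of Lemma \ref{lem:radius}]
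Let $\omega(x):=\fint_{B_3}|u(x+y)-u(x)|\,dy$. By Jensen's inequality and \eqref{eq:W}, $[\omega]\leq9\cD$.

\medskip
(i) Fix $a$ and $r\in[1/2,3/2]$, and put
$$
\tilde u(z):=u(a+z)-u_{B_1(a)}\,,\qquad q(z):=|z_1+\tilde u(z)|-|z_1|\,.
$$
For $|z|\leq2$ we have $|q(z)|\leq|\tilde u(z)|\leq3^d\omega(a+z)$. Moreover, $\tilde u_{B_1}=0$ and
$$
m_f(a,1)=c+q_{B_1}\,,\qquad|m_f(a,r)-cr-q_{B_r}|\leq|\tilde u_{B_r}|\,.
$$
It follows that
\begin{align*}
\Big|\frac{M(a,r)}r-M(a,1)\Big|&\lesssim|r^{-1}q_{B_r}-q_{B_1}|+|\tilde u_{B_r}-\tilde u_{B_1}|\\
&\lesssim|r-1|\int_{B_1}\omega(a+z)\,dz+\int_{B_r\triangle B_1}\omega(a+z)\,dz\,.
\end{align*}
We take $r=R(a)$ and split $\omega=\omega_1+\omega_2$ with $\omega_1=\min\{\omega,1\}$. Then $\langle\omega_1^2\rangle+\langle\omega_2\rangle\lesssim\cD$.

Since $|R-1|\leq2\delta$ and $B_R\triangle B_1\subset\{||z|-1|\leq2\delta\}$, the contribution of $\omega_2$ has mean $\lesssim\delta\cD$. In polar coordinates, the contribution of $\omega_1$ is
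$$
\lesssim|R(a)-1|\Big(\int_{B_1}\omega_1(a+z)\,dz+\int_{\mathbb S^{d-1}}\cM_e\omega_1(a+e)\,de\Big)\,,
$$
where $\cM_eh(x):=\sup_{0<s\leq1}\frac1{2s}\int_{-s}^s|h(x+te)|\,dt$. The one-dimensional maximal inequality gives $\langle(\cM_e\omega_1)^2\rangle\lesssim\langle\omega_1^2\rangle$, uniformly in $e$. The Cauchy--Schwarz inequality now yields (i).

\medskip
(ii) Let $a\in Z$, and let $r\geq(1-\delta)^{-1}$ satisfy $m_f(a,r)\leq c$. Then
$$
m_u(a,r)\geq cr-m_f(a,r)\geq c\,\delta r\,.
$$
For a fixed $\zeta\in C_c^\infty(B_1)$ with integral one we have $|u-\zeta*u|+|\nabla(\zeta*u)|\lesssim\omega$ pointwise. Since $r\geq1$, Poincar\'e's inequality gives $m_u(a,r)\lesssim r\fint_{B_r(a)}\omega\,dx$. Thus $\fint_{B_r(a)}\omega\,dx\gtrsim\delta$, and Jensen's inequality shows that $\cM(W\circ\omega)(a)\gtrsim\delta^2$. The weak type $(1,1)$ bound for $\cM$ completes the proof.
\end{proof}

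\section{The case of the median}\label{sec:median}

Step 2 in the proof of Lemma \ref{lem:stab} uses that the oscillation is taken about the mean. This feature cannot be dropped, even though the median oscillation
$$
\tilde m_f(a,r):=\inf_{c\in\R}\fint_{B_r(a)}|f-c|\,dx
$$
satisfies $\tilde m_f\leq m_f\leq2\tilde m_f$ and agrees with $m_f$ for affine $f$. Let $\tilde E_\kappa$ be defined like $E_\kappa$, with $\tilde m_f$ in place of $m_f$. It obeys the same scaling law \eqref{eq:scaling}.

\begin{proposition}
Let $d=1$ and $1\leq p<\infty$. There is a smooth periodic function $u$ such that $\langle\tilde E_{1/2}(x+u)\rangle<c_{1,p}$.
\end{proposition}

\begin{proof}
Let $f(x)=x+\epsilon k^{-1}\sin(kx)$ with $k>0$ and $0<\epsilon<1$. This function is increasing, so its median on $B_r(a)$ is $f(a)$. With $h(s):=2(1-\cos s)/s^2$,
$$
\tilde m_f(a,r)=\frac1{2r}\int_0^r\big(f(a+s)-f(a-s)\big)\,ds=\frac r2\big(1+\epsilon\,h(kr)\cos(ka)\big)\,.
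$$
This increases strictly from $0$ to $\infty$ as a function of $r$. Since $c_1=1/2$, we obtain $\tilde E_{1/2}f(a)=c_{1,p}\,t(a)^p$, where $t=t(a)$ is the unique solution of $t=1+\epsilon h(k/t)\cos(ka)$. As $\epsilon\to0$,
$$
t(a)=1+\epsilon h(k)\cos(ka)-\epsilon^2k\,h(k)h'(k)\cos^2(ka)+O(\epsilon^3)\,,
$$
and therefore
$$
\langle t^p\rangle=1+\frac{p\,\epsilon^2}4\,h(k)\big((p-1)h(k)-2kh'(k)\big)+O(\epsilon^3)\,.
$$
The function $h$ has a double zero at $2\pi$, so $h'(k)/h(k)\to+\infty$ as $k\downarrow2\pi$. For $k$ slightly larger than $2\pi$ the coefficient of $\epsilon^2$ is negative, and it remains to take $\epsilon$ small.
\end{proof}

\end{document}
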